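\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mem}{\mathit{mem}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\upd}{\mathit{upd}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Ext}{\mathit{Ext}}

\title{Memory for Muller Games on Small Arenas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1997, Dziembowski, Jurdzi\'nski, and Walukiewicz showed that the memory needed to win games with a Muller condition $\F$ is a number $m_\F$ that can be read off the Zielonka tree of $\F$.
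The arenas in their lower bound are of exponential size in general, and Horn asked in 2009 whether arenas of polynomial size would do.
We answer this question in the negative.

We show that there are generalized B\"uchi conditions over $c$ colors with $m_\F\geq 2^{c/4}$ for which memory $O(s\log(cs))$ suffices on every arena with $s$ edges, for all $s$ simultaneously.
This is optimal up to a factor polynomial in $c$: for every Muller condition and every $k\leq m_\F$, we construct an arena with $O(c^2(k+c))$ edges that requires memory $k$.
The smallest arena that requires memory $m_\F$ has, in the worst case, between $\Omega(2^c/c^{3/2})$ and $4c2^c$ edges.

Furthermore, we use lower bounds for monotone circuits to obtain explicit Emerson-Lei formulas of almost linear size that require memory $2^{c^{\Omega(1)}}$ in general, but only quasi-polynomial memory on arenas with up to $c^{\log c}$ edges.
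Hence the answer remains negative if arenas are measured against the length of a formula for the condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Games of infinite duration on finite graphs are the standard model for the synthesis of reactive systems.
Two players move a token through an arena with colored vertices, and a controller for a specification is a winning strategy for one of them (player~0) against the other (player~1).
In a \emph{Muller game}, the winner of a play depends only on the set of colors that occur infinitely often.
This covers generalized B\"uchi, parity, Rabin, and Streett conditions, as well as Emerson-Lei conditions~\cite{EL87}, in which the winning sets of colors are described by a Boolean formula.

Muller games can be won with finite memory~\cite{BL69,GH82}.
As the memory becomes part of the state space of the controller, its size is a central measure of the cost of a winning condition.
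Building on the work of Zielonka~\cite{Zie98}, Dziembowski, Jurdzi\'nski, and Walukiewicz~\cite{DJW97} determined this cost exactly.
They associate with each condition $\F$ a number $m_\F$, computed by a recursion over its Zielonka tree, such that memory $m_\F$ is sufficient on all arenas and necessary on some arena.
Strategies with $m_\F$ memory states are therefore commonly called memory-optimal.

However, this notion of optimality ignores the size of the arena.
The witness arenas in~\cite{DJW97} follow the Zielonka tree, whose size can be factorial in the number $c$ of colors.
Horn~\cite{Hor09}, who studied the corresponding bound for randomized strategies, reduced their size to roughly that of the Zielonka DAG, which can still be exponential in $c$.
Small witnesses are known for particular families: factorial memory is needed on arenas of linear size for the conditions that show the optimality of latest appearance records~\cite{DJW97}, and on arenas of polynomial size for Streett conditions~\cite{Hor07}.
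Horn left open whether the memory bounds hold on arenas of polynomial size in general~\cite{Hor09}.
To our knowledge, no superpolynomial lower bound on the size of witness arenas was known.

We settle this question.
Write $\mem_\F(s)$ for the memory that is needed for $\F$ on arenas with at most $s$ edges.
Our results are the following.

\begin{compactitem}
\item[--] \emph{Small arenas may need little memory.}
There are generalized B\"uchi conditions with $m_\F\geq 2^{c/4}$ and $\mem_\F(s)\leq 4s\log(32cs^2)$ for all $s$ (Theorem~\ref{thm:main}).
Thus arenas of polynomial size need only polynomial memory, although $m_\F$ is exponential.
At the price of a factor $c$, we can have $m_\F\geq 2^{c-o(c)}$.
The same gap arises for Horn's bound for randomized strategies (Corollary~\ref{cor:random}).
\item[--] \emph{Small witness arenas.}
For every Muller condition and every $k\leq m_\F$, some arena with at most $6c^2(k+c)$ edges requires memory $k$, and some arena with at most $4c2^c$ edges requires memory $m_\F$ (Theorem~\ref{thm:witness}).
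The first bound shows that the conditions above are extremal at every arena size, up to a factor polynomial in $c$.
The second is matched, up to such a factor, by a lower bound of $\Omega(2^c/c^{3/2})$.
\item[--] \emph{Explicit Emerson-Lei conditions.}
The conditions in the first item are chosen at random and have long descriptions.
We also construct formulas of size $c^{1+o(1)}$ with $m_\F\geq 2^{c^{\Omega(1)}}$ and $\mem_\F(c^{\log c})\leq 2^{(\log c)^{O(1)}}$ (Theorem~\ref{thm:explicit}).
This result needs no complexity-theoretic assumption.
\end{compactitem}

The reason for the gap is that an arena acts as a monotone circuit, which decides for a set of colors whether player~0 can force a visit to it.
A small arena that lets her visit all the sets prescribed by a complicated condition must also let her visit many sets that are not prescribed.
A visit to one such set can discharge exponentially many obligations at once.

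\emph{Related work:}
The number $m_\F$ is also the size of a minimal history-deterministic Rabin automaton for $\F$~\cite{CCL22}, and memory has been characterized for general objectives by means of universal graphs~\cite{CO23}.
Memory can drop below $m_\F$ if uncolored moves are forbidden~\cite{Zie98,Cas22} or if strategies are randomized~\cite{CAH04,Hor09}.
None of these results restricts the size of the arena.

Our counting argument is in the style of Shannon's lower bound for circuits~\cite{Sha49}.
Our witness arenas build on those of~\cite{DJW97,Hor09}, in which the play descends the Zielonka tree until player~1 displays some colors and restarts it.
We refine the descent so that it removes one color at a time, and add a pruning argument that yields all intermediate amounts of memory.
The explicit construction relies on the monotone lower bound of G\"o\"os et al.~\cite{GKRS19} and the extractors of Guruswami et al.~\cite{GUV09}.
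The view of extractors as codes is due to Ta-Shma and Zuckerman~\cite{TZ04}, and scaling down a hard monotone function so that it gets small non-monotone descriptions has been used by Cavalar and Oliveira~\cite{CaO23}.

\emph{Structure:}
Section~\ref{sec:prelim} fixes notation and states the results that we use.
Section~\ref{sec:forced} bounds memory in terms of forced sets, and Section~\ref{sec:random} applies this bound to random conditions.
The witness arenas are constructed in Section~\ref{sec:witness} and the explicit conditions in Section~\ref{sec:explicit}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $C$ is a set of $c\geq 1$ colors, $[n]=\{1,\ldots,n\}$, and logarithms are to base~2.

\subsection{Arenas, Conditions, and Memory}

An \emph{arena} over $C$ is $A=\langle V,V_0,V_1,E,\gamma\rangle$.
Here $(V,E)$ is a finite non-empty directed graph in which every vertex has a successor, $V_0$ and $V_1$ partition $V$ between the two players, and $\gamma$ is a partial function from $V$ to $C$.
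Notice that $|V|\leq|E|$.
A \emph{play} is an infinite path, in which the owner of each vertex chooses the successor.
A color \emph{recurs} in a play if it is seen infinitely often.

A \emph{Muller condition} is a family $\F\subseteq 2^C$.
Its members are \emph{winning} and all other subsets of $C$ are \emph{losing}.
Player~0 wins a play if the set of recurring colors is winning.
An \emph{Emerson-Lei formula} for $\F$ is a Boolean formula over the atoms $GF\,x$, for $x\in C$, that is satisfied exactly by the winning sets, where $S$ satisfies $GF\,x$ if $x\in S$.

A strategy for player~0 with \emph{memory} $k$ consists of a set $M$ of at most $k$ states, an initial state, and functions $\nxt:M\times V_0\to V$ and $\upd:M\times V\to M$.
When the play is at $v$ and the state is $q$, player~0 moves to the successor $\nxt(q,v)$ if $v\in V_0$, and in any case the state becomes $\upd(q,v)$.
Strategies with memory~1 are \emph{positional}.
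Let $\mem(A,\F)$ be the least $k\geq 1$ such that player~0 has a winning strategy with memory $k$ from every vertex from which she can win.
We put
\[
\mem_\F(s)=\max\{\mem(A,\F)\mid A \text{ is an arena over } C \text{ with at most } s \text{ edges}\}.
\]

The choice of this model is not essential.
Colors on edges can be moved to vertices by subdividing the edges, which doubles their number.
The strategies in Sections~\ref{sec:forced}, \ref{sec:random}, and~\ref{sec:explicit} update their state according to colors only, and the lower bounds in Section~\ref{sec:witness} hold, with the same proofs, if updates may depend on edges.

\subsection{Zielonka Trees and Witness Size}

Fix $\F$.
The \emph{children} of a winning set are its maximal losing subsets, and the children of a losing set are its maximal winning subsets.
Unfolding this relation from $C$ yields the \emph{Zielonka tree} of $\F$.
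Put $m(X)=1$ if $X$ has no children.
Otherwise, let $m(X)$ be the sum of the values $m(Y)$ over the children $Y$ of $X$ if $X$ is winning, and their maximum if $X$ is losing.
Finally, put $m_\F=m(C)$.

\begin{theorem}[\cite{DJW97}]
\label{thm:djw}
We have $\mem(A,\F)\leq m_\F$ for every arena $A$, with equality for some arena.
\end{theorem}

The \emph{witness size} $\wit(\F)$ is the least $s$ such that $\mem_\F(s)=m_\F$.

For a family $\U\subseteq 2^C$ of \emph{targets}, the \emph{generalized B\"uchi condition} $\F(\U)$ consists of the sets that intersect every target.
If $z$ is a color that occurs in no target, we also consider the Streett condition
\[
\F_z(\U)=\F(\U)\cup\{S\subseteq C\mid z\notin S\},
\]
which asks for visits to all targets only when $z$ recurs.

\begin{lemma}
\label{lem:antichain}
Let $\U$ be a non-empty antichain of non-empty sets.
Then $m_{\F(\U)}=|\U|$, and $m_{\F_z(\U)}=|\U|$ for every color $z$ that occurs in no target.
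\end{lemma}

\begin{proof}
For both conditions, $C$ is winning and its children are the sets $C\setminus U$ with $U\in\U$.
For $\F(\U)$, these sets have no children.
For $\F_z(\U)$, the set $C\setminus U$ has the single child $C\setminus(U\cup\{z\})$, which has no children.
\end{proof}

\begin{example}
\label{ex:small}
Let $C=[4]$ and $\U=\{\{1\},\{2,3\},\{2,4\}\}$, so that $m_{\F(\U)}=3$.
Consider an uncolored vertex of player~0 with three successors, colored $1$, $3$, and $4$, each of which leads back to it.
Player~0 has to use all three successors and needs memory~3.
If we add a fourth successor with color $2$, then memory~2 suffices, as a visit to $\{2\}$ serves two targets.
\end{example}

\subsection{Monotone Circuits and Extractors}

The notions in this subsection are needed only in Section~\ref{sec:explicit}.
A \emph{monotone circuit} is built from binary $\wedge$- and $\vee$-gates, and its size is the number of these gates.
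We allow constant inputs, which can be eliminated from any circuit for a non-constant function without increasing its size.
We identify sets with their characteristic vectors.
Let $\Eq_n$ be the set of the $2n^3$ equations $y_i\oplus y_j\oplus y_k=b$ with $(i,j,k)\in[n]^3$ and $b\in\{0,1\}$.

\begin{theorem}
\label{thm:tools}
The following hold.
\begin{enumerate}
\item There is $\eta>0$ such that for all large $n$, every monotone circuit that accepts exactly the unsatisfiable subsets of $\Eq_n$ has size at least $2^{n^\eta}$~\cite{GKRS19}.
\item Satisfiability of linear systems over the two-element field is in uniform $\mathrm{NC}^2$~\cite{Mul87}.
Hence a Boolean formula (with negations) that accepts exactly the unsatisfiable subsets of $\Eq_n$ can be constructed in time $2^{O(\log^2 n)}$.
\item For all $\ell\geq 2n$ there are $D=\ell^{O(1)}$ and a function $\Ext:\{0,1\}^\ell\times[D]\to\{0,1\}^n$, computable in time $\ell^{O(1)}$, with the following property.
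If $\xi$ is uniform in a set of at least $2^{2n}$ strings and $j$ is independent and uniform in $[D]$, then $\Ext(\xi,j)$ is within statistical distance $1/4$ of the uniform distribution~\cite{GUV09}.
\end{enumerate}
\end{theorem}

\section{Generalized B\"uchi Games and Forced Sets}
\label{sec:forced}

We start by turning the observation in Example~\ref{ex:small} into a general upper bound.

Call an arena \emph{won} for $\F$ if player~0 wins from all its vertices.
For upper bounds on $\mem_\F(s)$ it suffices to consider won arenas.
Indeed, if player~0 wins from no vertex of $A$, then $\mem(A,\F)=1$.
Otherwise, let $H$ be the restriction of $A$ to her winning region.
As finite prefixes do not affect the winner, player~1 cannot leave this region and winning strategies never leave it.
So $H$ is a won arena with at most as many edges as $A$, and $\mem(A,\F)\leq\mem(H,\F)$.

\begin{definition}
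A set $U\subseteq C$ is \emph{forced} in an arena $H$ if $H$ is won for $\F(\{U\})$.
A set $U\subseteq C\setminus\{z\}$ is \emph{$z$-forced} in $H$ if $H$ is won for $\F_z(\{U\})$.
\end{definition}

Both properties are preserved when $U$ grows.
They depend on the arena but not on the family of targets, which is what will allow us to choose the targets against all arenas at once.

\begin{lemma}
\label{lem:forced}
Let $\U$ be non-empty and let $H$ be won for $\F(\U)$.
\begin{enumerate}
\item Every target is forced in $H$.
\item If $\V$ is a family of sets that are forced in $H$ and every target contains a member of $\V$, then $\mem(H,\F(\U))\leq|\V|$.
\end{enumerate}
The same holds for $\F_z(\U)$ and $z$-forced sets.
\end{lemma}

\begin{proof}
The first item holds since $\F(\U)\subseteq\F(\{U\})$ and $\F_z(\U)\subseteq\F_z(\{U\})$ for every $U\in\U$.

For the second item, let $\V=\{U_0,\ldots,U_{k-1}\}$.
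Both $\F(\{U_i\})$ and $\F_z(\{U_i\})$ are parity conditions, so there is a positional strategy $\sigma_i$ that wins the relevant one from all vertices of $H$~\cite{EJ91}.
Player~0 keeps a counter $i$ modulo $k$, plays according to $\sigma_i$, and advances the counter whenever the current vertex has a color in $U_i$.

If the counter is advanced infinitely often, then every member of $\V$, and hence every target, contains a recurring color.
Otherwise, a suffix of the play follows some $\sigma_i$ and sees no color of $U_i$.
This is impossible if $\sigma_i$ wins $\F(\{U_i\})$.
If $\sigma_i$ wins $\F_z(\{U_i\})$, it implies that $z$ does not recur, so that the play is won for $\F_z(\U)$.
\end{proof}

\section{Random Conditions with Little Memory on Small Arenas}
\label{sec:random}

We now choose the targets as the boundary of a tree that ends at unpredictable places.
In a won arena, the sets that are not forced form a subtree.
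This subtree can be large only if the arena predicts many of the random choices, which a small arena cannot do.

\subsubsection*{Code trees}

Fix pairwise disjoint \emph{blocks} $C_1,\ldots,C_d\subseteq C$.
For each $j$, fix an antichain $\Sigma_j$ of non-empty subsets of $C_j$, called \emph{letters}, such that $B_j=|\Sigma_j|$ is even and positive.
A \emph{word} is a sequence $w=L_1\cdots L_j$ with $0\leq j\leq d$ and $L_i\in\Sigma_i$ for all $i$.
It stands for the set $U(w)=L_1\cup\cdots\cup L_j$.

\begin{definition}
A \emph{code tree} is a non-empty prefix-closed set $I$ of words of length less than $d$.
Its \emph{boundary} $\partial I$ consists of the words outside $I$ all of whose proper prefixes are in $I$.
Its family of targets is $\U_I=\{U(w)\mid w\in\partial I\}$.
\end{definition}

For instance, the targets in Example~\ref{ex:small} arise from $\Sigma_1=\{\{1\},\{2\}\}$, $\Sigma_2=\{\{3\},\{4\}\}$, and the code tree that consists of the empty word and the one-letter word $\{2\}$.

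Every word outside $I$ has a prefix in $\partial I$.
Building $I$ one word at a time shows that
\begin{equation}
\label{eq:boundary}
|\partial I|=1+\sum_{w\in I}(B_{|w|+1}-1).
\end{equation}
Two distinct words in $\partial I$ are not prefixes of each other, so they have different, and hence incomparable, letters in some block.
Thus $\U_I$ is an antichain of $|\partial I|$ non-empty sets, and Lemma~\ref{lem:antichain} applies to it.

\begin{lemma}
\label{lem:tree}
Put $K(s)=s\log(32cs^2)$.
There is a code tree $I$ with exactly $\prod_{j<d}(B_j/2)$ words of length $d-1$ such that the following holds for $\F=\F(\U_I)$.
For every $s\geq 1$ and every arena $A$ with at most $s$ edges, there is a code tree $R\subseteq I$ with
\[
|R|\leq K(s)\qquad\text{and}\qquad\mem(A,\F)\leq|\partial R|.
\]
If $z\in C$ lies in no block, then there is also such a code tree for $\F=\F_z(\U_I)$.
\end{lemma}

\begin{proof}
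We prove the first statement; for the second, replace ``forced'' by ``$z$-forced'' throughout.

For each word $w$ of length at most $d-2$, choose exactly half of the letters of $\Sigma_{|w|+1}$, uniformly at random and independently for different words, and call them \emph{open at $w$}.
Let $I$ consist of the words $L_1\cdots L_j$ with $j<d$ such that each $L_i$ is open at $L_1\cdots L_{i-1}$.
Then $I$ is a code tree with the required number of words of length $d-1$.

Let $R$ be any fixed set of words.
We claim that
\begin{equation}
\label{eq:prob}
\Pr[R\subseteq I]\leq 2^{1-|R|}.
\end{equation}
If $R$ contains a word of length $d$, then the probability is $0$.
Otherwise, $R\subseteq I$ requires that $L$ is open at $w$ for each of the at least $|R|-1$ non-empty words $wL$ in $R$.
The probability that $r$ given letters out of $B$ are all open at $w$ is $0$ if $r>B/2$, and otherwise it is $\prod_{i=0}^{r-1}\frac{B/2-i}{B-i}\leq 2^{-r}$.
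Independence between different $w$ gives~\eqref{eq:prob}.

For an arena $H$, let $R(H)$ be the set of words $w$ such that $U(w)$ is not forced in $H$.
This set is prefix-closed, and it is determined by the isomorphism type of $H$; in particular, it does not depend on $I$.
An arena with exactly $s$ edges has at most $s$ vertices, each of which is the source of an edge.
Up to isomorphism, it is described by listing for each edge its source, its target, and the owner and color (if any) of its source.
So there are at most $(2s^2(c+1))^s\leq(4cs^2)^s$ such arenas.
By~\eqref{eq:prob}, the probability that for some $s$, some arena $H$ with exactly $s$ edges satisfies both $R(H)\subseteq I$ and $|R(H)|>K(s)$ is at most
\[
\sum_{s\geq1}(4cs^2)^s\cdot 2\,(32cs^2)^{-s}=\sum_{s\geq 1}2\cdot 8^{-s}=\frac{2}{7}.
\]
Fix $I$ for which this event does not occur.

Now consider an arena with at most $s$ edges.
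As explained in Section~\ref{sec:forced}, we may assume that it is a won arena $H$; if the winning region is empty, then the code tree that contains just the empty word will do.
By the first item of Lemma~\ref{lem:forced}, no word of $\partial I$ is in $R(H)$.
As $R(H)$ is prefix-closed and every word outside $I$ has a prefix in $\partial I$, we obtain $R(H)\subseteq I$.
Since $K$ is increasing, the choice of $I$ yields $|R(H)|\leq K(s)$.

Let $R$ be $R(H)$ together with the empty word.
This is a code tree contained in $I$, and $|R|\leq K(s)$ because $R=R(H)$ or $|R|=1$.
All sets in $\U_R$ are forced in $H$.
Every word in $\partial I$ lies outside $R$ and so has a prefix in $\partial R$.
Hence every target contains a member of $\U_R$, and the second item of Lemma~\ref{lem:forced} gives $\mem(H,\F)\leq|\partial R|$.
\end{proof}

\subsubsection*{Choosing the blocks}

Different choices of blocks and letters give the three parts of our main result.

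\begin{theorem}
\label{thm:main}
For every $c\geq4$, there are generalized B\"uchi conditions $\F_1$, $\F_2$, and $\F_3$ over $c$ colors such that
\begin{enumerate}
\item $m_{\F_1}\geq 2^{c/4}$, and $\mem_{\F_1}(s)\leq 4s\log(32cs^2)$ for all $s\geq1$;
\item $m_{\F_2}\geq 2^{c-o(c)}$, and $\mem_{\F_2}(s)\leq cs\log(32cs^2)$ for all $s\geq1$;
\item $\wit(\F_3)=\Omega(2^c/c^{3/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, we take $\F=\F(\U_I)$ for the code tree $I$ from Lemma~\ref{lem:tree}.
Suppose first that all $B_j$ are equal to $B$.
Every word of length $d-1$ in $I$ has $B$ extensions in $\partial I$, and $|\partial R|\leq B|R|$ for every code tree $R$ by~\eqref{eq:boundary}.
Thus
\[
m_\F\geq 2(B/2)^d\qquad\text{and}\qquad\mem_\F(s)\leq B\cdot K(s).
\]

For (1), take $d=\lfloor c/4\rfloor$ blocks of four colors, with the singletons as letters.
Then $B=4$ and $m_\F\geq2^{d+1}\geq 2^{c/4}$.

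For (2), put $b=2\lfloor(\log c)/2\rfloor$ and take $d=\lfloor c/b\rfloor$ blocks of $b$ colors, with the subsets of size $b/2$ as letters.
Then $B=\binom{b}{b/2}$ is even and $2^b/(b+1)\leq B\leq c$.
Hence $\log m_\F\geq d(b-\log(2b+2))=c-o(c)$.

For (3), take $d=2$.
The first block has $b=2\lfloor c/2\rfloor-2$ colors and its letters are the subsets of size $b/2$.
The second block has two colors and its letters are the singletons.
Then $|I|>B_1/2=\Omega(2^c/\sqrt c)$.
Let $A$ have $s$ edges and satisfy $\mem(A,\F)=m_\F=|\partial I|$, and let $R$ be as in Lemma~\ref{lem:tree}.
By~\eqref{eq:boundary}, $R\subsetneq I$ would imply $|\partial R|<|\partial I|$.
So $R=I$ and $K(s)\geq|I|$.
Either $s>2^c$, or $K(s)=O(cs)$ and therefore $s=\Omega(2^c/c^{3/2})$.
\end{proof}

\subsubsection*{Randomized strategies}

Randomized strategies need no memory to win generalized B\"uchi games almost surely~\cite{CAH04}, so Theorem~\ref{thm:main} does not yet concern the bound $r_\F$ that Horn~\cite{Hor09} gives for such strategies.
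This number is defined by the same recursion as $m_\F$, except that those children of a winning set that have no children themselves contribute only $1$ in total to the sum.

\begin{corollary}
\label{cor:random}
For every $c\geq5$, there is a Streett condition $\F$ over $c$ colors with $r_\F=m_\F\geq2^{(c-1)/4}$ and $\mem_\F(s)\leq4s\log(32cs^2)$ for all $s\geq 1$.
\end{corollary}

\begin{proof}
Reserve one color $z$, form blocks from the other colors as for $\F_1$, and take the condition $\F_z(\U_I)$ from the second statement of Lemma~\ref{lem:tree}.
The bounds on $m_\F$ and $\mem_\F$ follow as before.
By the proof of Lemma~\ref{lem:antichain}, every child of $C$ has exactly one child, which has no children.
Hence $r_\F=|\U_I|=m_\F$.
\end{proof}

So on arenas of polynomial size, even deterministic strategies stay exponentially below $r_\F$.

\begin{remark}
The corollary extends to arenas with random vertices and almost-sure winning.
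For parity conditions, the almost-sure winning region depends only on the graph and not on the positive transition probabilities, and it is won by a positional strategy~\cite{CJH03}.
Reading ``wins'' as ``wins almost surely'', the counter strategy of Lemma~\ref{lem:forced} still wins: for each point in time, the event that the counter is never advanced after that point although $z$ recurs has probability $0$.
With three kinds of vertices, the number of graphs in the proof of Lemma~\ref{lem:tree} is at most $(3s^2(c+1))^s$, which is still at most $(4cs^2)^s$.
\end{remark}

\section{Small Witness Arenas for All Muller Conditions}
\label{sec:witness}

We next show that the bounds in Theorem~\ref{thm:main} cannot be improved by more than a factor polynomial in $c$, even with arbitrary Muller conditions.

\begin{theorem}
\label{thm:witness}
Let $\F$ be a Muller condition over $c$ colors.
\begin{enumerate}
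\item For every $k\in[m_\F]$, we have $\mem_\F(6c^2(k+c))\geq k$.
\item We have $\wit(\F)\leq4c2^c$.
\end{enumerate}
\end{theorem}

To prove the theorem, we analyze a game played in rounds and then implement it by two different arenas.
There is nothing to show if $m_\F=1$, so assume $m_\F\geq2$.

\subsubsection*{Announcements}

For a winning set $Z$, put $h(Z)=Z$.
For a losing set $Z$ that has children, let $h(Z)$ be a fixed child with $m(h(Z))=m(Z)$.
Call $Z$ \emph{live} if $h(Z)$ is defined and non-empty.
Every $Z$ with $m(Z)\geq2$ is live; in particular, $C$ is live.

\begin{definition}
An \emph{announcement from} a live set $Z$ is a non-empty sequence $a=(X_1,x_1)\cdots(X_r,x_r)$ such that $X_1=h(Z)$, $x_i\in X_i$ for $i\leq r$, and $X_{i+1}=h(X_i\setminus\{x_i\})$ for $i<r$.
It is \emph{complete} if $X_r\setminus\{x_r\}$ is not live.
A set $S$ \emph{answers} $a$ if $x_i\in S\subseteq X_i$ for some $i\leq r$.
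\end{definition}

The sets $X_i$ are winning and strictly decreasing, so the length $|a|=r$ is at most $c$.
The \emph{extensions} of an incomplete announcement $a$ are the announcements $a\,(X,x)$ with $X=h(X_r\setminus\{x_r\})$ and $x\in X$.

Let $P$ be a non-empty set of announcements from $C$.
In each round of the game $G(P)$, player~0 picks $a\in P$ and player~1 picks a set that answers $a$.
A color recurs if it belongs to the answers of infinitely many rounds, and player~0 wins if the set of recurring colors is winning.
We call $P$ \emph{adequate} if she has a winning strategy in $G(P)$.

\begin{lemma}
\label{lem:extend}
The set of all announcements of length $1$ from $C$ is adequate.
If $P$ is adequate and $a\in P$ is incomplete, then replacing $a$ by all its extensions yields an adequate set.
\end{lemma}

\begin{proof}
For the first claim, player~0 cycles through the announcements $(h(C),x)$.
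The set of recurring colors is then $h(C)$, which is winning.

For the second claim, let $a=(X_1,x_1)\cdots(X_r,x_r)$ and $X=h(X_r\setminus\{x_r\})$.
Player~0 simulates a winning strategy for $G(P)$.
Rounds in which this strategy picks an announcement other than $a$ are copied.
When it picks $a$, she starts a \emph{phase}, in which she cycles through the extensions $a\,(X,x)$ until player~1 gives a set that answers $a$, say at index $i\leq r$.
Every earlier answer in the phase is a subset of $X$ that contains the respective $x$.
As $X\subseteq X_i$, the union of all answers in the phase also answers $a$, and she passes this union to the simulated strategy.

If all phases end, then the real and the simulated play have the same recurring colors.
If some phase does not end, then the set of recurring colors is $X$.
Player~0 wins in both cases.
\end{proof}

\begin{lemma}
\label{lem:complete}
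Every adequate set of complete announcements has at least $m_\F$ elements.
\end{lemma}

\begin{proof}
We show the following by induction on $|Z|$: if $Z$ is live and $P$ is a set of fewer than $m(Z)$ complete announcements from $Z$, then there is a chain (under inclusion) of losing subsets of $Z$ that contains an answer to every $a\in P$.
For $Z=C$ this proves the lemma.
Indeed, if player~1 always answers from the chain, then the set of recurring colors is the largest set that he uses infinitely often, which is losing.

If $P$ is empty, take the empty chain.
Otherwise, the winning set $X=h(Z)$ has $m(X)=m(Z)\geq2$, so it has children.
Say that $a=(X_1,x_1)\cdots(X_r,x_r)$ \emph{enters} a child $Y$ of $X$ if $Y$ is the first losing set in the sequence $X_1\setminus\{x_1\},\ldots,X_r\setminus\{x_r\}$.
Every announcement enters at most one child.
As the values $m(Y)$ sum to $m(X)>|P|$, we can fix a child $Y$ that is entered by fewer than $m(Y)$ members of $P$.

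We claim that every $a\in P$ enters $Y$ or is answered by $Y$.
Read $a$ from the left, and suppose that $Y\subsetneq X_i$ and that $X_j\setminus\{x_j\}$ is winning for all $j<i$; this holds for $i=1$.
There are three cases.
\begin{compactitem}
\item[--] If $x_i\in Y$, then $Y$ answers $a$.
\item[--] If $X_i\setminus\{x_i\}=Y$, then $a$ enters $Y$.
\item[--] Otherwise $Y\subsetneq X_i\setminus\{x_i\}$.
By the maximality of $Y$, the set $X_i\setminus\{x_i\}$ is winning, and being non-empty it is live.
As $a$ is complete, it continues with $X_{i+1}=X_i\setminus\{x_i\}$, and our supposition holds for $i+1$.
\end{compactitem}
Since $a$ is finite, one of the first two cases eventually applies.

If no member of $P$ enters $Y$, then $\{Y\}$ is the required chain.
Otherwise $m(Y)\geq2$, so $Y$ is live.
The members of $P$ that enter $Y$ then continue with complete announcements from $Y$, and there are fewer than $m(Y)$ of these.
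The induction hypothesis gives a chain of losing subsets of $Y$ that answers them, and we add $Y$ to this chain.
\end{proof}

Call an adequate set \emph{minimal} if no proper subset of it is adequate.

\begin{lemma}
\label{lem:minimal}
For every $k\in[m_\F]$, there is a minimal adequate set $P$ with $k\leq|P|\leq k+c$.
There is also an adequate set of complete announcements.
\end{lemma}

\begin{proof}
Let $P_0$ be a minimal adequate set of announcements of length $1$.
If $P_t$ contains an incomplete announcement, replace one such announcement by its extensions, and let $P_{t+1}$ be a minimal adequate subset of the result.
These sets exist by Lemma~\ref{lem:extend}.
Each step decreases the positive integer $\sum_{a\in P_t}(c+1)^{c-|a|}$, so the process ends with an adequate set of complete announcements.
By Lemma~\ref{lem:complete}, this last set has at least $m_\F\geq k$ elements.
As $|P_0|\leq c$ and $|P_{t+1}|\leq|P_t|+c$, the first $P_t$ with at least $k$ elements has at most $k+c$ elements.
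\end{proof}

\subsubsection*{From announcements to arenas}

Both arenas have a distinguished vertex of player~0, the \emph{hub}, and use the following \emph{gadget} for a non-empty set $X$.
The gadget has one stage for each $x\in X$.
The stage consists of an uncolored vertex of player~1, from which he moves to the next stage either directly or through a vertex with color $x$.
The last stage leads to the hub.
So the gadget has $3|X|$ edges and lets player~1 display any subset of $X$.
Vertices are uncolored unless stated otherwise, and the owner of a vertex with a single successor is irrelevant.

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
For (1), take $P$ as in the first claim of Lemma~\ref{lem:minimal}.
From the hub, player~0 moves to a vertex of player~1 for some $a=(X_1,x_1)\cdots(X_r,x_r)$ in $P$.
For each $i\leq r$, he can move from there to a new vertex with color $x_i$, which leads into a copy of the gadget for $X_i$.
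This takes at most $1+c(2+3c)\leq6c^2$ edges per announcement.
Plays from the hub correspond to plays of $G(P)$, so player~0 wins from the hub.
A strategy with memory less than $|P|$ uses only a proper subset $P'$ of $P$ at the hub.
If it were winning, then $P'$ would be adequate, contradicting the minimality of $P$.

For (2), we let player~0 make her announcement step by step.
For every non-empty winning set $X$, the arena has a vertex $[X]$ of player~0 and one gadget for $X$.
The hub is $[h(C)]$.
For every $x\in X$, there is an edge from $[X]$ to a vertex $[X,x]$ of player~1.
From $[X,x]$, he can \emph{stop} by moving to a new vertex with color $x$, which leads into the gadget for $X$.
If $X\setminus\{x\}$ is live, he can also \emph{continue} to $[h(X\setminus\{x\})]$.
This takes at most $7|X|$ edges for each $X$, and hence at most $7c2^{c-1}\leq4c2^c$ edges in total.

Player~0 wins from the hub.
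She follows a winning strategy for an adequate set of complete announcements, which exists by Lemma~\ref{lem:minimal}, and spells out each chosen announcement.
Player~1 has to stop at the latest at its end, and the colors displayed before the return to the hub answer it.

Conversely, consider a strategy with memory less than $m_\F$.
Each memory state $q$ determines a complete announcement $a_q$, namely the one that is spelled out from the hub in state $q$ if player~1 continues as long as he can.
By the proof of Lemma~\ref{lem:complete}, some chain of losing sets contains an answer to every $a_q$.
Whenever the play is at the hub in state $q$, player~1 continues up to the index at which a set of the chain answers $a_q$, stops there, and displays exactly this set.
The set of recurring colors then belongs to the chain, so the strategy is not winning.
\end{proof}

\section{Explicit Emerson-Lei Conditions}
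\label{sec:explicit}

By Theorem~\ref{thm:witness}, the witness size is polynomial in $c$ and the size of the Zielonka tree.
We now show that it need not be polynomial in the size of an Emerson-Lei formula.
The counting argument of Section~\ref{sec:random} is replaced by a lower bound for monotone circuits.

\begin{theorem}
\label{thm:explicit}
For infinitely many $c$, there is a generalized B\"uchi condition $\F$ over $c$ colors with
\[
m_\F\geq2^{c^{\Omega(1)}}\qquad\text{and}\qquad\mem_\F(c^{\log c})\leq2^{(\log c)^{O(1)}}
\]
that has an Emerson-Lei formula of size $c^{1+o(1)}$.
The formula can be constructed in time polynomial in $c$.
\end{theorem}

\subsubsection*{Arenas as monotone circuits}

\begin{lemma}
\label{lem:circuit}
For every arena $H$ with $s$ edges, there is a monotone circuit of size $O(s^2)$ that accepts exactly the sets that are forced in $H$.
\end{lemma}

\begin{proof}
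A set $U$ is forced if and only if player~0 can enforce one visit to a color in $U$ from every vertex, since she can then do so again after each visit.
The circuit unrolls the usual attractor computation.
Let $t_{v,0}$ be the input for $\gamma(v)$, or $0$ if $v$ is uncolored.
Let $t_{v,i+1}$ be $t_{v,0}\vee\bigvee_{(v,v')\in E}t_{v',i}$ if $v\in V_0$, and $t_{v,0}\vee\bigwedge_{(v,v')\in E}t_{v',i}$ if $v\in V_1$.
The output is $\bigwedge_{v\in V}t_{v,|V|}$.
There are $|V|\leq s$ layers of $O(s)$ gates each.
\end{proof}

For $\alpha\in\{0,1\}^n$, let $\Sat(\alpha)$ be the set of equations in $\Eq_n$ that $\alpha$ satisfies.
It contains exactly one of the two equations for each triple of indices.
Hence it has $n^3$ elements and all its proper supersets are unsatisfiable.
The next lemma is a standard symmetrization of the first item of Theorem~\ref{thm:tools}.

\begin{lemma}
\label{lem:half}
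Let $n$ be large and let $f$ be a monotone circuit of size $t$ that accepts all unsatisfiable subsets of $\Eq_n$.
If $f$ rejects $\Sat(\alpha)$ for at least half of all $\alpha\in\{0,1\}^n$, then $(n+1)(t+1)\geq2^{n^\eta}$.
\end{lemma}

\begin{proof}
For $\beta\in\{0,1\}^n$ and $U\subseteq\Eq_n$, let $U^\beta$ be obtained from $U$ by replacing each equation $y_i\oplus y_j\oplus y_k=b$ by $y_i\oplus y_j\oplus y_k=b\oplus\beta_i\oplus\beta_j\oplus\beta_k$.
This is a permutation of the inputs, and $\alpha$ satisfies $U$ if and only if $\alpha\oplus\beta$ satisfies $U^\beta$.

Choose $\beta^0,\ldots,\beta^n$ independently and uniformly.
For fixed $\alpha$, the probability that $f$ accepts $\Sat(\alpha\oplus\beta^i)$ for all $i$ is at most $2^{-n-1}$.
So there is a choice for which this happens for no $\alpha$.
For this choice, consider the monotone circuit $\bigwedge_{i=0}^{n}f(U^{\beta^i})$, of size at most $(n+1)(t+1)$.
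It accepts every unsatisfiable $U$.
If $\alpha$ satisfies $U$, then $U^{\beta^i}\subseteq\Sat(\alpha\oplus\beta^i)$ for all $i$, and by monotonicity the circuit rejects $U$.
The claim follows from the first item of Theorem~\ref{thm:tools}.
\end{proof}

\subsubsection*{The condition}

We may decrease $\eta$ so that $1/\eta$ is an integer.
Let $\ell$ be large, put $n=\lceil\log\ell\rceil^{3/\eta}$, and take $D$ and $\Ext$ from Theorem~\ref{thm:tools}.
Let $\Gamma$ be a Boolean circuit of fan-in at most two, constructed in time $\ell^{O(1)}$, that maps $\xi\in\{0,1\}^\ell$ to the strings $\Ext(\xi,1),\ldots,\Ext(\xi,D)$.
Let $p$ be its number of gates, including the $\ell$ input gates, and write $g(\xi)$ for the value of gate $g$ on input $\xi$.

We use the colors $(j,e)$ for $j\in[D]$ and $e\in\Eq_n$, and two further colors $(g,0)$ and $(g,1)$ for each gate $g$.
Thus $c=2Dn^3+2p$ and $\ell\leq c\leq\ell^{O(1)}$.
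Put $\F=\F(\U)$, where $\U$ consists of the following targets:
\begin{compactitem}
\item[(T1)] $\{j\}\times U$, for each $j\in[D]$ and each minimal unsatisfiable $U\subseteq\Eq_n$;
\item[(T2)] $\{(g,0),(g,1)\}$, for each gate $g$;
\item[(T3)] $U_\xi=\{(g,g(\xi))\mid g\text{ a gate}\}\cup\bigcup_{j\in[D]}\big(\{j\}\times\Sat(\Ext(\xi,j))\big)$, for each $\xi\in\{0,1\}^\ell$.
\end{compactitem}
The targets (T3) make $m_\F$ large.
The targets (T1) ensure that, on a small won arena, most of them contain a small forced set.
The colors for the gates serve to keep the formula short.

\begin{lemma}
\label{lem:formula}
We have $m_\F\geq2^\ell$, and an Emerson-Lei formula for $\F$ of size $c^{1+o(1)}$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
The targets (T1) and (T2) form an antichain.
The sets $U_\xi$ have equal size, and they are distinct because of the input gates.
No $U_\xi$ contains a target (T1) or (T2), and no $U_\xi$ is contained in one, as it has colors of both kinds.
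So $\U$ is an antichain, and $m_\F=|\U|\geq2^\ell$ by Lemma~\ref{lem:antichain}.

A set $S$ is losing if and only if $W=C\setminus S$ contains a target.
Put $W_j=\{e\mid(j,e)\in W\}$.
We claim that $W$ contains a target if and only if
\begin{compactitem}
\item[(a)] some $W_j$ is unsatisfiable, or
\item[(b)] $W$ contains both colors of some gate, or
\item[(c)] $W=U_\xi$ for some $\xi$.
\end{compactitem}
Items (a) and (b) say precisely that $W$ contains a target (T1) or (T2).
If both fail and $U_\xi\subseteq W$, then $W=U_\xi$, since adding any color to $U_\xi$ makes (a) or (b) true.
This proves the claim.

Membership of a color $x$ in $W$ is expressed by $\neg GF\,x$.
By the second item of Theorem~\ref{thm:tools}, (a) has a formula of size $D\cdot2^{O(\log^2n)}\leq c\cdot 2^{O((\log\log c)^2)}$.
Item (b) has a formula of size $O(c)$.
Item (c) holds if and only if $W$ selects exactly one value for each gate, the value of each non-input gate agrees with the values of its arguments, and each $(j,e)$ is in $W$ exactly when the values of the relevant output gates satisfy $e$.
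These are $O(c)$ requirements, each on a bounded number of colors.
\end{proof}

\subsubsection*{Memory on small arenas}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In view of Lemma~\ref{lem:formula} and $\ell=c^{\Omega(1)}$, it remains to bound $\mem(H,\F)$ for a won arena $H$ with $s\leq c^{\log c}=2^{O(\log^2\ell)}$ edges.

By Lemma~\ref{lem:circuit}, there is a monotone circuit $f$ of size $t=O(Ds^2)$ that accepts $U\subseteq\Eq_n$ if and only if $\{j\}\times U$ is forced in $H$ for all $j\in[D]$.
The targets (T1) are forced by Lemma~\ref{lem:forced}, so $f$ accepts all unsatisfiable sets.
Put
\[
Q=\{\alpha\in\{0,1\}^n\mid f\text{ rejects }\Sat(\alpha)\}.
\]
We have $(n+1)(t+1)=2^{O(\log^2\ell)}$ and $2^{n^\eta}\geq2^{\log^3\ell}$.
For large $\ell$, Lemma~\ref{lem:half} therefore gives $|Q|<2^{n-1}$.

Call $\xi$ \emph{exceptional} if $\Ext(\xi,j)\in Q$ for all $j\in[D]$.
There are fewer than $2^{2n}$ exceptional strings.
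Otherwise, for a uniformly chosen exceptional $\xi$ and a uniform $j$, the string $\Ext(\xi,j)$ would lie in $Q$ with probability $1$, whereas a uniform string does so with probability less than $1/2$.
This contradicts the third item of Theorem~\ref{thm:tools}.

Let $\V$ consist of all forced sets of the form $\{j\}\times U$ with $j\in[D]$ and $U\subseteq\Eq_n$, all targets (T2), and the targets $U_\xi$ with $\xi$ exceptional.
All members of $\V$ are forced.
The only targets that are not themselves in $\V$ are the sets $U_\xi$ with $\Ext(\xi,j)\notin Q$ for some $j$.
Such a target contains $\{j\}\times\Sat(\Ext(\xi,j))$, which is in $\V$ by the definition of $Q$.
So Lemma~\ref{lem:forced} yields
\[
\mem(H,\F)\leq|\V|\leq D\cdot2^{2n^3}+p+2^{2n}=2^{(\log c)^{O(1)}}.\qedhere
\]
\end{proof}

\begin{remark}
Although $\F$ is closed under supersets, negations in its formula cannot be avoided.
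Let $\U$ be any antichain as in Lemma~\ref{lem:antichain}, and suppose that $\F(\U)$ is accepted by a monotone circuit of size $t$.
Then $\wit(\F(\U))\leq2t+c$.

To see this, exchange $\wedge$ and $\vee$, which gives a circuit that accepts the supersets of targets.
Turn it into an arena in which the play moves from gates to their arguments, player~0 owns the $\vee$-gates, player~1 owns the $\wedge$-gates, and the input for $x$ has color $x$ and leads back to the output gate.
From the output gate, player~0 can ensure that the next color lies in $U$ if and only if $U$ contains a target, so she wins.
For any strategy, a memory state $q$ at the output gate determines the set $U_q$ of colors that player~1 can obtain next, and $U_q$ contains a target.
With fewer than $|\U|$ states, some target $U$ differs from all $U_q$.
As $\U$ is an antichain, no $U_q$ is contained in $U$, and player~1 can avoid $U$ forever.
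\end{remark}

\section{Conclusion}

We have shown that the memory bound given by the Zielonka tree is in general not attained on arenas of polynomial size, and that it can exceed the memory needed on such arenas exponentially.
Up to factors polynomial in the number of colors, the worst case is now determined: every Muller condition requires memory about $\min\{s,m_\F\}$ on some arena with $s$ edges, some generalized B\"uchi conditions require no more than that, and the largest witness size is about $2^c$.
A superpolynomial gap persists for explicit conditions with short Emerson-Lei formulas.

Two quantitative questions remain.
One is the exact order of the largest witness size between $2^c/c^{3/2}$ and $c2^c$.
The other is whether the witness size of an Emerson-Lei condition can be exponential in the length of its formula.

\end{document}
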